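\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}

\begin{document}

\title{Ramsey Goodness without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a paper published in 2009, Nikiforov and Rousseau proved that, for $n$
large, every red-blue coloring of the edges of $K_{p(n-1)+1}$ has either a red
edge lying in $cn^{p-1}$ red $(p+1)$-cliques, or a blue copy of every
degenerate graph of order $n$ that falls into small pieces when $n^{1-\gamma}$
vertices are removed. We give a short self-contained proof of this theorem by
counting and greedy embedding. The proof does not use the regularity lemma,
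which answers a question of Fox, He, and Wigderson. It also shows that
$n^{1-\gamma}$ can be replaced by a small constant times $n$.\medskip

\noindent\textit{Key words and phrases:} Ramsey goodness; degenerate graphs;
separators; joints.
\end{abstract}

\tableofcontents

\section{Introduction}

We follow the notation of \cite{NiRo09}. Thus $|G|$ is the order of a graph
$G$, $\Delta(G)$ is its maximum degree, and $k_{r}(G)$ counts its $r$-cliques.
A graph is \emph{$q$-degenerate} if all its nonempty subgraphs have minimum
degree at most $q$.

A \emph{$2$-coloring} $E(K_{N})=E(R)\cup E(B)$ splits $K_{N}$ into two
edge-disjoint spanning subgraphs, a red one and a blue one. The smallest $N$
that forces $H_{1}\subset R$ or $H_{2}\subset B$ is the \emph{Ramsey number}
$r(H_{1},H_{2})$. If $H$ is connected and has order $n$, then $p-1$ disjoint
blue copies of $K_{n-1}$ show that
\[
r(K_{p},H)\geq(p-1)(n-1)+1.
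\]
Following Burr \cite{Bur81}, we call $H$ \emph{$p$-good} when equality holds.

The purpose of this paper is to give a simple proof of the general goodness
theorem of Nikiforov and Rousseau \cite[Theorem 2.1]{NiRo09}, stated below as
Theorem \ref{NR}.

\subsection{A problem about the goodness theorem}

Burr and Erd\H{o}s \cite{BuEr83} conjectured that, for fixed $p$ and $q$, every
large connected $q$-degenerate graph is $p$-good. Brandt \cite{Bra96} refuted
this using expanders. Nikiforov and Rousseau then showed that the conjecture
does hold for graphs with small separators, and so settled all but one of the
remaining questions of \cite{BuEr83}.

Their argument is long and rests on Szemer\'{e}di's regularity lemma. This led
Fox, He, and Wigderson \cite{FHW23} to the following question, repeated by
Chung and Lin \cite{ChLi}.

\begin{question}
\label{qu}Can the theorem of Nikiforov and Rousseau be proved in full without
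the regularity lemma?
\end{question}

We shall show that it can.

\subsection{Some earlier results}

Proofs avoiding regularity have been found for particular families. In the next
two facts $G+H$ denotes the join of $G$ and $H$.

\begin{fact}
[\cite{FHW23}]If $k,p\geq2$ and $n\geq2^{k^{10p}}$, then the book
$K_{k}+(n-k)K_{1}$ is $p$-good.
\end{fact}

\begin{fact}
[\cite{ChLi}]If $n\geq27p^{2}$, then the fan $K_{1}+nK_{2}$ is $p$-good.
\end{fact}

Liu and Li \cite{LiLi24} treated the graphs $K_{k}+nH$, also without
regularity. In another direction, Allen, Brightwell, and Skokan obtained the
following result as a special case of a theorem proved with the regularity and
blow-up lemmas.

\begin{fact}
[\cite{ABS13}]\label{ABS}For fixed $p$ and large $n$, connected graphs of order
$n$, bounded maximum degree, and bandwidth $o(n)$ are $p$-good.
\end{fact}

For the general theorem we know of no earlier proof besides the original one.

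\section{Main results}

We need two definitions from \cite{NiRo09}. A \emph{$p$-joint of size $t$}
consists of $t$ different $p$-cliques with a common edge, and $js_{p}(G)$ is the
largest size of a $p$-joint in $G$. A graph of order $n$ is
\emph{$(\gamma,\eta)$-splittable} if one can delete fewer than $n^{1-\gamma}$
vertices and leave no component of order greater than $\eta n$.

\subsection{The main theorem}

The theorem to be proved reads as follows.

\begin{theorem}
[Nikiforov and Rousseau]\label{NR}Given $p\geq3$, $q\geq1$, and $0<\gamma<1$,
there are $c>0$ and $\eta>0$ such that, for all large $n$, every $2$-coloring
$E(K_{p(n-1)+1})=E(R)\cup E(B)$ has one of the following properties:

(i) $js_{p+1}(R)>cn^{p-1}$;

(ii) all $q$-degenerate $(\gamma,\eta)$-splittable graphs of order $n$ are
subgraphs of $B$.
\end{theorem}

\subsection{A larger blue family}

Call a graph of order $n$ \emph{$c$-separable} if one can delete at most $cn$
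vertices and leave no component of order greater than $cn$. At no extra cost,
our proof gives a stronger statement.

\begin{theorem}
\label{mth}Given $p\geq2$ and $q\geq1$, there is $c>0$ such that, for all large
$n$, every $2$-coloring $E(K_{p(n-1)+1})=E(R)\cup E(B)$ has one of the
following properties:

(i) $js_{p+1}(R)>cn^{p-1}$;

(ii) all $q$-degenerate $c$-separable graphs of order $n$ are subgraphs of $B$.
\end{theorem}

Since $n^{1-\gamma}\leq cn$ for $n$ large, Theorem \ref{NR} follows with
$\eta=c$. In particular, $c$ and $\eta$ need not depend on $\gamma$.

Theorem \ref{mth} also extends Fact \ref{ABS} from bounded degree to bounded
degeneracy. Indeed, list the vertices so that adjacent ones are at most
$b\leq c^{2}n/2$ places apart. Alternately keeping $\lfloor cn\rfloor$ vertices
and deleting $b$, we see that the graph is $c$-separable for $n$ large.

\subsection{Remarks on the proof}

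Besides the regularity lemma and its counting lemma, the proof in \cite{NiRo09}
uses a partition theorem of Nikiforov \cite{Nik06}, the
Andr\'{a}sfai--Erd\H{o}s--S\'{o}s theorem, a stability theorem for joints, and
dependent random choice. We need none of these, and we quote no other theorem
of graph theory.

Two ideas account for the saving. First, the reduced graph is replaced by
induction on the clique order: Lemma \ref{peel} lets us pass from a red graph
with few $(r+1)$-cliques to one with few $r$-cliques at the price of about $n$
vertices. Second, one random greedy embedding, Claim \ref{cl2}, serves twice. It
shows that an almost blue set of size about $n$ is joined to the other vertices
almost entirely in red, and it gives the exact bound at the end. The first of
these uses replaces dependent random choice, which is why the separator may be
linear.

Several ingredients are borrowed, although all are proved here. Lemma
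\ref{order}, the embedding by components in Claim \ref{cl1}, and the dichotomy
of Claim \ref{cl4} with its double count are adapted from \cite{NiRo09}. Lemma
\ref{sparse} is a standard weak form of the theorem in \cite{Nik06}. The proof
of Lemma \ref{peel} iterates the alternative between many cliques and a sparse
pair, familiar from \cite{ErHa89} and \cite{GRR00}. Its use resembles
Erd\H{o}s's degree majorization, as applied in \cite{Fur15} and \cite{ChLi}.
Random greedy embedding of degenerate graphs, with vertices of small degree
saved for the end, is known from graph packing; see \cite{ABHP19} and also
\cite{BKN08}. Finally, Fox, He, and Wigderson \cite{FHW23} find books by
covering all vertices with the blue neighborhoods of a few small sets, and our
last step is a random version of this.

\section{Proofs}

We write $\Gamma_{G}(v)$ for the neighborhood of $v$ in $G$, omitting $G$ when
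it is clear, and $G[X]$ for the subgraph induced by $X$. The largest order of a
component of $G$ is denoted by $\psi(G)$. Vertex sets may overlap unless we say
that they are disjoint.

\subsection{Proof of Theorem \ref{mth}}

Suppose that the theorem fails for some $p$ and $q$. Letting $c\rightarrow0$, we
obtain an infinite sequence of values of $n$ with the following property. For
each of them there are a $2$-coloring of the complete graph on a set $V$ of
$N=p(n-1)+1$ vertices, a $q$-degenerate graph $H\not\subset B$ of order $n$, and
a set $S\subset V(H)$ such that
\begin{equation}
js_{p+1}(R)=o(n^{p-1}),\qquad|S|=o(n),\qquad\psi(H-S)=o(n). \label{ass}
\end{equation}
Summing over the red edges, we get
\begin{equation}
k_{p+1}(R)=o(n^{p+1}). \label{few}
\end{equation}

All asymptotic notation refers to this sequence. Sets depend on $n$, numbers
called fixed do not, and inequalities are asserted for $n$ large. Estimates
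stated for all vertices of a set are uniform over that set. Put
\[
d=2q,\qquad\kappa=(4d)^{-p-1},
\]
and for $T\subset V$ define
\[
F(T)=\{v\in V:v\text{ has no red neighbor in }T\}.
\]
The set $F(T)$ may meet $T$. When $H$ is embedded in $B$ vertex by vertex, a
vertex whose embedded neighbors have image $T$ can be sent to any unused vertex
of $F(T)$.

The argument is divided into four claims, whose proofs are deferred to
\ref{Claims}. The assumption $H\not\subset B$ enters only through the first two.

\begin{claim}
\label{cl1}Fix $\alpha,\varepsilon>0$. If $A,D\subset V$, $|A|\geq\alpha n$, and
every vertex of $A$ has at most $\kappa\varepsilon n/(2d)$ red neighbors in $D$,
then $|D|<(1+\varepsilon)n$.
\end{claim}

By a \emph{sample} from a set $U$ we mean the set obtained by picking a vertex
of $U$ uniformly at random $d$ times, independently.

\begin{claim}
\label{cl2}Let $U\subset V$ satisfy $|U|=n+o(n)$ and $\Delta(R[U])=o(n)$. If $T$
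is a sample from $U$, then $|F(T)|\leq n-1$ with probability $1-o(1)$.
\end{claim}

Call $U\subset V$ a \emph{block} if $|U|=n+o(n)$ and every vertex of $U$ has
$o(n)$ red neighbors in $U$ and $o(n)$ blue neighbors in $V\setminus U$. From
Claims \ref{cl1} and \ref{cl2} we shall deduce that the coloring is close to the
extremal one.

\begin{claim}
\label{cl3}Fix $1\leq r\leq p$. If $X\subset V$ satisfies $|X|\geq rn-o(n)$ and
$k_{r+1}(R[X])=o(n^{r+1})$, then $X$ contains $r$ disjoint blocks.
\end{claim}

By (\ref{few}), this applies to $X=V$ and $r=p$, giving disjoint blocks
$U_{1},\ldots,U_{p}$. Let $W$ be the set of vertices of $V$ that have a red
neighbor in each of them.

\begin{claim}
\label{cl4}For every $v\in W$ there are distinct $i,j$ such that $v$ has $o(n)$
red neighbors in $U_{i}\cup U_{j}$.
\end{claim}

Now take a sample $T_{i}$ from each $U_{i}$. A vertex outside $W$ always lies in
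at least one of the sets $F(T_{1}),\ldots,F(T_{p})$. By Claim \ref{cl4}, a vertex
of $W$ lies in at least two of them with probability $1-o(1)$. By Markov's
inequality, with probability $1-o(1)$ at least $|W|/2$ vertices of $W$ do so, and
then
\[
\sum_{i=1}^{p}|F(T_{i})|\geq(N-|W|)+2\cdot\frac{|W|}{2}=p(n-1)+1.
\]
But by Claim \ref{cl2} this sum is at most $p(n-1)$ with probability $1-o(1)$.
The contradiction proves the theorem.\hfill$\Box$

\subsubsection{Three lemmas supporting the claims}

\begin{lemma}
\label{order}Let $G$ be a $q$-degenerate graph and $d=2q$.

(i) At least $|G|/(d+1)$ vertices of $G$ have degree at most $d$.

(ii) For every $P\subset V(G)$ there are a set $P^{\ast}\supset P$ with
$|P^{\ast}|\leq(d+1)|P|$ and an ordering of $V(G)$ in which $P^{\ast}$ comes
first and every vertex has at most $d$ earlier neighbors.
\end{lemma}

\begin{proof}
The degrees sum to at most $d|G|$, so at most $d|G|/(d+1)$ of them exceed $d$.
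This is (i). For (ii), we repeatedly delete a vertex having degree at most $d$ in
the remaining graph. By (i), this vertex can be taken outside $P$ as long as more
than $(d+1)|P|$ vertices remain. Let $P^{\ast}$ be the set left when this stage
ends. Continue until nothing is left, and reverse the order of deletion.
\end{proof}

\begin{lemma}
\label{sparse}Let $r\geq2$ and $0<\sigma<1$, let $G$ be a graph of order $m$, and
set $s=(\sigma/2)^{r}m$. If $k_{r}(G)<s^{r}/r!$, then some $Y\subset V(G)$
satisfies $|Y|\geq s$ and $\Delta(G[Y])\leq\sigma|Y|$.
\end{lemma}

\begin{proof}
Suppose that there is no such $Y$. In any set $X$ with $|X|\geq2s$, more than half
of the vertices have more than $\sigma|X|/2$ neighbors in $X$, for otherwise the
remaining vertices would serve as $Y$. Starting from $X_{0}=V(G)$, for
$i=1,\ldots,r$ choose such a vertex $x_{i}$ in $X_{i-1}$ and set
$X_{i}=X_{i-1}\cap\Gamma(x_{i})$. Since $|X_{i-1}|\geq(\sigma/2)^{i-1}m\geq2s$,
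each step offers at least $s$ choices. This yields $s^{r}$ ordered $r$-cliques, a
contradiction.
\end{proof}

Deleting all non-neighbors of a vertex makes a $K_{r+1}$-free graph $K_{r}$-free.
The next lemma is an approximate version, in which one deleted set serves for
linearly many vertices.

\begin{lemma}
\label{peel}For all $r\geq2$ and $0<\beta<1$ there is $\alpha>0$ such that every
graph $G$ of order $m$ has vertex sets $A$ and $D$ with the following properties:

(i) $|A|\geq\alpha m$, and every vertex of $A$ has at most $2\beta m$ neighbors
in $D$;

(ii) $k_{r}(G-D)\leq\beta m^{r}+(r+1)k_{r+1}(G)/(\alpha m)$.
\end{lemma}

\begin{proof}
Set $\tau=\beta^{r}/2$ and $\alpha=\beta^{r}\tau^{1/\beta}$. Let $j$ be the
largest integer for which there are sets $A,D$ with
\begin{equation}
|A|\geq\tau^{j}m,\qquad|D|\geq j\beta m,\qquad
|\Gamma(a)\cap D|\leq2\beta|D|\ \text{ for all }a\in A, \label{level}
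\end{equation}
and select such sets. The pair $(V(G),\varnothing)$ shows that $j\geq0$, and
$|D|\leq m$ shows that $j\leq1/\beta$. Hence $\beta^{r}|A|\geq\alpha m$, and (i)
holds.

For $A^{\prime}\subset A$, let $Y(A^{\prime})$ be the set of vertices outside $D$
with fewer than $\beta|A^{\prime}|$ neighbors in $A^{\prime}$. We assert that
\begin{equation}
|Y(A^{\prime})|<\beta m\quad\text{whenever}\quad|A^{\prime}|\geq\beta^{r}|A|.
\label{small}
\end{equation}
Indeed, the vertices of $A^{\prime}$ have on average at most $\beta|Y|$ neighbors
in $Y=Y(A^{\prime})$. So those with at most $2\beta|Y|$ neighbors in $Y$ form a
set $A^{\prime\prime}$ with $|A^{\prime\prime}|\geq|A^{\prime}|/2\geq\tau|A|$. If
$|Y|\geq\beta m$, then the pair $(A^{\prime\prime},D\cup Y)$ satisfies
(\ref{level}) with $j+1$ in place of $j$, contrary to the choice of $j$.

Consider a sequence $x_{1},\ldots,x_{r}$ of vertices outside $D$ with fewer than
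$\alpha m$ common neighbors in $G$. Set $A_{0}=A$ and
$A_{i}=A_{i-1}\cap\Gamma(x_{i})$. Since $|A_{r}|<\beta^{r}|A|$, there is a first
$i$ with $|A_{i}|<\beta^{i}|A|$. For this $i$ we have $x_{i}\in Y(A_{i-1})$ and
$|A_{i-1}|\geq\beta^{r}|A|$. By (\ref{small}), once $i$ and $x_{1},\ldots,x_{i-1}$
are given, there are fewer than $\beta m$ choices for $x_{i}$. Thus there are at
most $r\beta m^{r}$ such sequences.

Consequently, all but at most $r\beta m^{r}/r!\leq\beta m^{r}$ of the $r$-cliques
of $G-D$ lie in at least $\alpha m$ of the $(r+1)$-cliques of $G$. As an
$(r+1)$-clique contains $r+1$ cliques of order $r$, we obtain (ii).
\end{proof}

\subsubsection{\label{Claims}Proofs of the four claims}

\begin{proof}
[Proof of Claim \ref{cl1}]Call $Y\subset V$ \emph{sparse} if
$\Delta(R[Y])\leq|Y|/(2d)$. By (\ref{few}) and Lemma \ref{sparse} with $r=p+1$ and
$\sigma=1/(2d)$, every $X\subset V$ with $|X|\geq\min\{\alpha,\varepsilon\}n$
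contains a sparse set of size at least $\kappa|X|$.

Assume that $|D|\geq(1+\varepsilon)n$. Order $V(H)$ by Lemma \ref{order}(ii) with
$P=S$. We embed $H$ in $B$ piece by piece: first $S^{\ast}$, then the components
of $H-S^{\ast}$ one at a time, following the ordering within each piece. By
(\ref{ass}), all pieces have order $o(n)$.

Each piece goes into a sparse set $Y$, selected when its turn comes. For
$S^{\ast}$, take $Y\subset A$ with $|Y|\geq\kappa\alpha n$. For a component, take
$Y$ among the unused vertices of $D$. There are at least $\varepsilon n$ of these,
so we can have $|Y|\geq\kappa\varepsilon n$, and then every vertex of $A$ has at
most $|Y|/(2d)$ red neighbors in $Y$.

When a vertex $x$ is to be embedded, its embedded neighbors lie in $S^{\ast}$ or
in its own piece, and they precede it in the ordering. Hence there are at most $d$
of them, and the image of each has at most $|Y|/(2d)$ red neighbors in $Y$. This
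excludes at most half of $Y$. Only $o(n)$ vertices of $Y$ have been used, so $x$
can be embedded in $Y$. Thus $H\subset B$, a contradiction.
\end{proof}

\begin{proof}
[Proof of Claim \ref{cl2}]Call a set $T$ \emph{rich} if $|F(T)|\geq n$; subsets of
rich sets are rich. If the claim fails, then along a subsequence a sample from $U$
is rich with probability at least some fixed $\lambda>0$. We shall embed $H$ in
$B$.

By the assumptions on $U$, there is a positive integer $t=o(n)$ such that
\begin{equation}
|F(T)\cap U|\geq|U|-d\,\Delta(R[U])\geq n-t\quad\text{for all }T\subset U
\text{ with }|T|\leq d. \label{room}
\end{equation}
By Lemma \ref{order}(i) and greedy selection, $H$ has an independent set of at
least $n/(d+1)^{2}$ vertices of degree at most $d$. Let $I$ consist of
$\lceil2t/\lambda\rceil=o(n)$ of them, and let $P$ be the union of their
neighborhoods. Order $H-I$ by Lemma \ref{order}(ii), noting that
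$|P^{\ast}|\leq(d+1)d|I|=o(n)$.

Build an embedding $\varphi$ of $H-I$ in this order. Send each vertex to a
uniformly random unused vertex of $F(T)\cap U$, where $T$ is the image of its
earlier neighbors. By (\ref{room}) and $|H-I|\leq n-t$, a choice is always
available. Moreover, whatever happened before, each vertex of $P$ has at least
$n-t-|P^{\ast}|=(1+o(1))|U|$ choices.

Let $x\in I$ have neighbors $y_{1},\ldots,y_{k}$, where $k\leq d$, and let $T_{x}$
be their image. By the last remark, $(\varphi(y_{1}),\ldots,\varphi(y_{k}))$ equals
any given member of $U^{k}$ with probability at most $(1+o(1))|U|^{-k}$. Since
subsets of rich sets are rich, at most $(1-\lambda)|U|^{k}$ members of $U^{k}$ fail
to form a rich set. Therefore
\[
\mathbb{P}(T_{x}\text{ is not rich})\leq(1+o(1))(1-\lambda)\leq1-\lambda/2.
\]
So we can select $\varphi$ such that $T_{x}$ is rich for at least
$\lambda|I|/2\geq t$ vertices $x\in I$.

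As $I$ is independent, it remains to send each $x\in I$ in turn to an unused vertex
of $F(T_{x})$. Leave for last $t$ vertices whose sets $T_{x}$ are rich. When any
other $x\in I$ is embedded, fewer than $n-t$ vertices have been used, and
$|F(T_{x})|\geq n-t$ by (\ref{room}). When one of the last $t$ is embedded, fewer
than $n$ vertices have been used, and $|F(T_{x})|\geq n$. Thus $H\subset B$, a
contradiction.
\end{proof}

\begin{proof}
[Proof of Claim \ref{cl3}]The proof is by induction on $r$. Let $r=1$. Discarding
surplus vertices, we may assume that $|X|=n+o(n)$. Since $R[X]$ has $o(n^{2})$
edges, deleting $o(n)$ vertices of largest degree leaves a set $U$ with
$\Delta(R[U])=o(n)$. Let $T$ be a sample from $U$. Claim \ref{cl2} gives
$\mathbb{E}|F(T)|\leq n+o(n)$, while $|F(T)\cap U|\geq n-o(n)$ for every outcome.
Hence
\[
\sum_{v\in V\setminus U}\left(\frac{|\Gamma_{B}(v)\cap U|}{|U|}\right)^{d}
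=\mathbb{E}|F(T)\setminus U|=o(n).
\]
By H\"{o}lder's inequality, the sum is still $o(n)$ without the exponent $d$. In
other words, $o(n^{2})$ blue edges leave $U$. Deleting from $U$ the $o(n)$ vertices
that meet the most such edges, we obtain a block.

Let now $r\geq2$, so that $n\leq|X|\leq pn$. Fix $0<\varepsilon<1$ and apply Lemma
\ref{peel} to $R[X]$ with $\beta=\kappa\varepsilon/(4dp)$. By (i), the resulting
sets $A,D$ satisfy the hypothesis of Claim \ref{cl1}. That claim and (ii) give
\[
|D|<(1+\varepsilon)n,\qquad
k_{r}(R[X\setminus D])\leq\beta N^{r}+o(n^{r})\leq\varepsilon N^{r}.
\]
Such a set $D$ exists for each fixed $\varepsilon$ and all large $n$, so we may let
$\varepsilon$ tend to $0$ sufficiently slowly. Then $X\setminus D$ satisfies the
hypothesis of the claim for $r-1$. In particular, $X$ contains a block $U$.

Some vertex $u\in U$ lies in at most $(r+1)k_{r+1}(R[X])/|U|=o(n^{r})$ of the
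$(r+1)$-cliques of $R[X]$. Setting $X^{\prime}=(X\setminus U)\cap\Gamma_{R}(u)$, we
have $k_{r}(R[X^{\prime}])=o(n^{r})$. Also, since $U$ is a block,
\[
|X^{\prime}|\geq|X|-|U|-o(n)\geq(r-1)n-o(n).
\]
By the induction hypothesis, $X^{\prime}$ contains $r-1$ disjoint blocks. Together
with $U$, these are the required $r$ blocks.
\end{proof}

\begin{proof}
[Proof of Claim \ref{cl4}]Choose $b=o(n)$ so that, for every $i$, each vertex of
$U_{i}$ has at most $b$ blue neighbors outside $U_{i}$. Let $v\in W$, set
$m_{i}=|\Gamma_{R}(v)\cap U_{i}|$, and number the blocks so that
$1\leq m_{1}\leq\cdots\leq m_{p}$. Select $u_{1}\in\Gamma_{R}(v)\cap U_{1}$. For
$i=2,\ldots,p$ in turn, there are at least $m_{2}-pb$ ways to choose
$u_{i}\in\Gamma_{R}(v)\cap U_{i}$ joined in red to $u_{1},\ldots,u_{i-1}$. So, if
$m_{2}>pb$, the edge $vu_{1}$ lies in at least $(m_{2}-pb)^{p-1}$ red
$(p+1)$-cliques. In any case, (\ref{ass}) gives
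\[
m_{1}\leq m_{2}\leq pb+js_{p+1}(R)^{1/(p-1)}=o(n),
\]
as claimed.
\end{proof}

\end{document}
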